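\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\wlim}{w-lim}
\DeclareMathOperator*{\slim}{s-lim}
\newenvironment{stm}[1]{\par\bigskip\noindent{\bf #1.}\itshape}{\par\bigskip}
\newcommand{\pf}{\noindent{\bfseries\itshape Proof.} }
\numberwithin{equation}{section}

\begin{document}

\title[Strong Wave Operators for Hybrid Perturbations]{Hybrid Normed Ideal Perturbations: \\ Strong Wave Operators and the \\ Exact Range of Invariance}
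\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that wave operators for hybrid normed ideal perturbations exist as strong limits, are complete and all coincide, provided none of the ideals is the trace class. With trace-class components in the center there are two wave operators, while outside the center such components can destroy the invariance of absolutely continuous parts. We also determine all $n$-tuples of normed ideals which preserve the Lebesgue absolutely continuous parts of commuting $n$-tuples of self-adjoint operators.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

In \cite{H2} Voiculescu considered two representations $\rho_1,\rho_2$ of a $C^*$-algebra which differ by a hybrid perturbation of type $\varphi$, none of the ideals being the trace class $\cC_1$. Given central unitaries $u_m$ tending weakly to zero in both representations, he proved that weak limits of $\rho_2(u_m^*)\rho_1(u_m)$ are injective intertwiners with dense range between the $\varphi$-absolutely continuous parts. Together with \cite{H1} this showed that the Lebesgue absolutely continuous part of a commuting hermitian $n$-tuple is preserved by perturbations in $(\cC^-_{p_1},\dots,\cC^-_{p_n})$ when $p_j>1$ and $\sum p_j^{-1}=1$. Our purpose is to replace the weak limits by strong ones, and to find exactly for which ideals each of these two theorems is true.

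More is known when there is only one ideal. Voiculescu \cite{V81} obtained a unique strong wave operator for ideals such as $\cC_p^-$, $p>2$, and Bhutani and Voiculescu \cite{BhV} recently treated unbounded $n$-tuples and $\cC_n^-$, $n\ge3$. For commuting tuples, Xia \cite{X2} extended the uniqueness theorem to every separable ideal other than $\cC_1$. (This includes $\cC_2^-$, although that case is listed as open in \cite{Vs} and \cite{BhV}.) For $\cC_1$ he proved in \cite{X1} the invariance of the non-diagonalizable part of a commuting tuple. Bercovici and Voiculescu \cite{BV} showed that all commuting $n$-tuples are diagonalizable modulo any ideal not contained in $\cC_n^-$; see \cite{BSZZ} for a semifinite version. No novelty is claimed for these special cases of what follows.

We first prove, in the full setting of \cite{H2}, that the wave operator exists as a strong limit, is complete, and does not depend on $(u_m)$. The sequence need only tend weakly to zero on the vector at hand, and only in the first representation (Theorem~2.1).

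We then admit the trace class. If the elements perturbed in $\cC_1$ are central, there are two complete strong wave operators, and every weak wave operator is a convex combination of them with central coefficients (Theorem~3.1). In particular, for commuting self-adjoint tuples, bounded or not, the $\varphi$-absolutely continuous part is invariant for \emph{every} $\varphi$ (Theorem~4.1). Without centrality the theorem of \cite{H2}, and even its corollary on unitary equivalence, is false for every $\varphi$ with a trace-class component (Proposition~3.1). Thus there is no general non-commutative Kato--Rosenblum theorem of this form. The failure is limited, however: a symmetrized weak wave operator always exists, and three pairwise disjoint parts cannot occur (Theorem~3.2).

Finally, we show (Theorem~4.2) that perturbations in $(\cJ_1,\dots,\cJ_n)$ preserve Lebesgue absolutely continuous parts \emph{if and only if} there are Lorentz ideals $\Lambda_{\psi_j}\supset\cJ_j$ whose fundamental functions satisfy
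\[
\psi_1(k)\psi_2(k)\cdots\psi_n(k)\ge k,\qquad k\in\bbN .
\]
Otherwise all commuting hermitian $n$-tuples are diagonalizable modulo $(\cJ_1,\dots,\cJ_n)$. The theorem of \cite{H2} is the case $\psi_j(k)=k^{1/p_j}$.

Several tools are borrowed. The compact operators $W_k^*W_m-I$ come from \cite{V81} and \cite{H2}. The use of duality to detect obstructions to quasicentral approximation, and the passage from operators to functions on a group, are also Voiculescu's (see \cite{V90}, \cite{Vs}). The projections used for the necessity in Theorem~4.2 are anisotropic versions of those in \cite{V79}.

Section~\ref{sec2} contains the strong existence theorem, Section~\ref{sec3} deals with the trace class and Section~\ref{sec4} with commuting $n$-tuples. Our notation follows \cite{H1} and \cite{H2}. Hilbert spaces are separable and representations are unital.

\section{Existence and uniqueness of strong wave operators}
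\label{sec2}

Let $\cA$ be a separable unital $C^*$-algebra and let $\cB_1,\dots,\cB_n$ be unital $*$-subalgebras of countable dimension which together generate a dense subalgebra. Let $\varphi$ be an $n$-tuple of norming functions and let $\cJ_j=\cG^{(0)}_{\varphi(j)}$ be the corresponding closures of the finite rank operators. Both $\cC_1$ and the ideal $\cK$ of all compact operators are allowed. Choose countably many hermitian generators of each $\cB_j$, let $(b_r)_{r\in R}$ be the disjoint union of these families, and put $\cI_r=\cJ_j$ if $b_r$ was chosen for $\cB_j$. Let $R_1=\{r\mid\cI_r=\cC_1\}$.

Two representations $\rho_1,\rho_2$ on $\cH$ are \emph{$\varphi$-close} if $\rho_1(b_r)-\rho_2(b_r)\in\cI_r$ for all $r$. Then $\rho_1(a)-\rho_2(a)\in\cK$ for all $a\in\cA$. For one representation $\rho$ we consider the $*$-algebra
\[
\cE(\rho)=\{X\in B(\cH)\mid [X,\rho(b_r)]\in\cI_r \text{ for all } r\}.
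\]
A bounded sequence $A_m\in\cE(\rho)\cap\cK$ will be called \emph{almost central} if $|[A_m,\rho(b_r)]|_{\cI_r}\to0$ for each $r$. The $\varphi$-absolutely continuous subspace $\cH_\varphi(\rho)$ reduces $\rho$, and its projection $E_\varphi(\rho)$ has the following two properties.
\begin{itemize}
\item[(A)] $A_mE_\varphi(\rho)\to0$ strongly for every almost central sequence.
\item[(B)] Some almost central sequence of finite rank positive contractions converges strongly to $E^0_\varphi(\rho)=I-E_\varphi(\rho)$.
\end{itemize}
Here (A) is \cite[Proposition 2.1]{H2}, applied to real and imaginary parts. Property (B) expresses, after a diagonal procedure, the vanishing of the modulus of quasicentral approximation $k_\varphi$ on the singular subspace.

Thus $\xi\in\cH_\varphi(\rho)$ if and only if $A_m\xi\to0$ for all almost central sequences. If $V$ intertwines $\rho$ with $\rho'$ and $(A_m)$ is almost central for $\rho'$, then $(V^*A_m^*A_mV)$ is almost central for $\rho$. Hence $V\cH_\varphi(\rho)\subset\cH_\varphi(\rho')$.

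Write $\cZ=C(K)$ for the center of $\cA$; representations of $\cZ$ are extended to bounded Borel functions on $K$. Let $E_c(\rho)\in\rho(\cZ)''$ be the projection onto the orthocomplement of the joint eigenvectors of $\rho(\cZ)$, and put
\[
F(\rho)=E_\varphi(\rho)E_c(\rho).
\]
We call $\rho\mid F(\rho)\cH$ the \emph{diffuse part} of $\rho$. For a sequence $u=(u_m)$ of unitaries of $\cZ$, let $P_u(\rho)$ be the projection onto
\[
\{\xi\in\cH_\varphi(\rho)\mid \rho(u_m)\xi\to0\text{ weakly}\}.
\]
The projections $E_\varphi$, $F$ and $P_u$ reduce $\rho$, and their ranges are respected by all intertwiners. So they are central in $\rho(\cA)''$ and compatible with direct sums and subrepresentations. We have $P_u=P_{u^*}\le F$, where $u^*=(u_m^*)$.

There is always a sequence $v$ with $P_v=F$, simultaneously for any finitely many representations. Indeed, let $\mu$ be the non-atomic part of a scalar spectral measure of $\cZ$ in their direct sum; we may assume $\mu(K)=1$. Take an orthonormal sequence of $\pm1$-valued functions in $L^2(\mu)$ and approximate the $m$-th one within $1/m$ by $v_m=e^{ih_m}$, with $h_m\in C(K)$ real. Then $v_m\to0$ weak$^*$ in $L^\infty(\mu)$.

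A normal functional $f$ on $B(\cH)$ will be called a \emph{divergence} for $\rho$ if there are $\ell_r\in\cI_r^*$, only finitely many non-zero, such that
\begin{equation}\label{div}
f(A)=\sum_r\ell_r([A,\rho(b_r)]),\qquad A\in\cE(\rho)\cap\cK .
\end{equation}

\begin{stm}{2.1. Lemma}
If $\xi\in\cH_\varphi(\rho)$ and $\eta\in\cH$, the functional $\langle\,\cdot\,\xi,\eta\rangle$ is a norm limit of divergences. In particular, if $A\in B(\cH)$ is annihilated by all divergences, then $AE_\varphi(\rho)=0$.
\end{stm}

\pf Let $\varepsilon>0$ and let finite sets $S_m$ increase to $R$. For some $m$ we have
\[
|\langle A\xi,\eta\rangle|\le\varepsilon\|A\|+m\sum_{r\in S_m}|[A,\rho(b_r)]|_{\cI_r},\qquad A\in\cE(\rho)\cap\cK,
\]
since otherwise counterexamples of norm one would form an almost central sequence contradicting (A). The Hahn--Banach theorem in $\cK\oplus\bigoplus_{r\in S_m}\cI_r$ gives functionals $\ell_r$ and $T\in\cC_1$, $|T|_1\le\varepsilon$, such that $f=\langle\,\cdot\,\xi,\eta\rangle-\Tr(\,\cdot\,T)$ satisfies \eqref{div}.\qed

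\begin{stm}{2.2. Lemma}
Let $\cI=\cG_\Phi^{(0)}\ne\cC_1$. Each $\ell\in\cI^*$ is given on finite rank operators by $\Tr(\,\cdot\,Y)$ with $Y$ compact. If $D\in\cI$, $\sup\|S_m\|<\infty$ and $V_m\to0$ in the weak operator topology, then $S_mDV_m$ and its adjoint tend to $0$ in the weak topology of the Banach space $\cI$.
\end{stm}

\pf Restricting $\ell$ to $\cC_1$ gives a bounded $Y$. If $Y$ were not compact, there would be $c>0$ and orthonormal sequences with $\langle Ye_i,e_i'\rangle\ge c$. Evaluating $\ell$ on finite sums $\sum s_i\langle\,\cdot\,,e_i'\rangle e_i$, $s_i\ge0$, would give $c\sum s_i\le\|\ell\|\Phi(s)$, so that $\cI=\cC_1$. For the last assertion we may assume by density that $D$ has finite rank. Then $\|DV_mY\|\to0$, and hence $\Tr(S_mDV_mY)\to0$. Taking adjoints is an isometry of $\cI$.\qed

\bigskip
Let now $\rho_1,\rho_2$ be $\varphi$-close, and put
\[
W_m(u)=\rho_2(u_m^*)\rho_1(u_m),\qquad D_r=\rho_1(b_r)-\rho_2(b_r).
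\]
For $X\in B(\cH)$ let $\delta_r(X)=X\rho_1(b_r)-\rho_2(b_r)X$. If $P\le P_u(\rho_1)$ is a projection in $\rho_1(\cA)'$, then
\begin{equation}\label{int}
\delta_r(W_m(u)P)=\rho_2(u_m^*)D_r\rho_1(u_m)P\longrightarrow0\quad\text{strongly},
\end{equation}
so every weak limit point of $W_m(u)P$ is an intertwiner. The next proposition is stated so as to serve also in Section~\ref{sec3}. Its assumption on $R_1$ is empty when the trace class does not occur.

\begin{stm}{2.1. Proposition}
Let $P\in\rho_1(\cA)'$ be a projection. Assume that for each $r\in R_1$ we have $b_r\in\cZ$ and the spectral measure of $\rho_1(b_r)\mid P\cH$ is singular with respect to Lebesgue measure. Then $W_m(u)P$ converges strongly for every $u$ with $P\le P_u(\rho_1)$, and the limit does not depend on $u$.
\end{stm}

\pf Independence follows from convergence, by interlacing two sequences. To prove convergence write $X^{(m)}=\rho_2(u_m^*)X\rho_1(u_m)$. Then $\delta_r(X^{(m)})=\delta_r(X)^{(m)}$ and
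\begin{equation}\label{com}
[X^{(k)*}X^{(m)},\rho_1(b_r)]=X^{(k)*}\delta_r(X^{(m)})-\delta_r(X^{(k)})^*X^{(m)}.
\end{equation}
Since $W_m(u)\in I+\cK$, the operators
\[
A_{k,m}=P^{(k)*}P^{(m)}-P=P(W_k(u)^*W_m(u)-I)P
\]
lie in $\cE(\rho_1)\cap\cK$. For $\xi\in P\cH$ we have
\[
\|W_m(u)\xi-W_k(u)\xi\|^2=-2\operatorname{Re}\langle A_{k,m}\xi,\xi\rangle .
\]
It therefore suffices to show that if $k_l,m_l\to\infty$ and $A_l=A_{k_l,m_l}$ converges weakly to $A$, then $A=0$.

By \eqref{int} and \eqref{com}, $A$ commutes with $\rho_1(\cA)$. By the same formulas and Lemma~2.2,
\begin{equation}\label{wk}
[A_l,\rho_1(b_r)]\to0\quad\text{weakly in }\cI_r,\qquad r\notin R_1 .
\end{equation}
Let $f$ be a divergence as in \eqref{div}. As $A=AP$, by Lemma~2.1 we need only prove $f(A)=0$. If $R_1=\emptyset$ this follows at once from \eqref{wk}.

In general fix $\varepsilon>0$. For $r\in R_1$ put $H=\rho_1(b_r)$. A hermitian operator with singular spectral measure has $k_1=0$ (\cite{V79}; see \cite[\S6]{Vs}). That is, there are finite rank operators $0\le Q_i\le P$ tending strongly to $P$ with $|[Q_i,H]|_1\to0$. Hence
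\[
\delta_r(P-Q_i)=D_r(P-Q_i)-[Q_i,H]\to0\quad\text{in }\cC_1 .
\]
Fix $Q=Q_i$ so that $X=P-Q$ satisfies $|\delta_r(X)|_1<\varepsilon/4$. Then
\[
A_{k,m}=X^{(k)*}X^{(m)}-P+T_{k,m},\qquad |T_{k,m}|_1\le2|Q|_1 .
\]
Let $M_r(B)=L^{-1}\int_0^Le^{itH}Be^{-itH}\,dt$. Integrating a derivative gives $|M_r([T,H])|_1\le2|T|_1/L$ for $T\in\cC_1$. Using \eqref{com} and taking $L$ large, we obtain
\begin{equation}\label{av}
|M_r([A_{k,m},H])|_1\le\varepsilon/2+4|Q|_1/L\le\varepsilon\quad\text{for all }k,m .
\end{equation}

Let $M$ be the product of the $M_r$ over those $r\in R_1$ for which $\ell_r\ne0$. Each $M_r$ is a contraction of $\cK$ and of every $\cI_s$. By centrality these maps commute with each other and with all $[\,\cdot\,,\rho_1(b_s)]$, and they fix $A$. Dominated convergence gives
\[
f(A)=\lim_lf(M(A_l))=\lim_l\sum_r\ell_r\big(M([A_l,\rho_1(b_r)])\big).
\]
By \eqref{wk} and \eqref{av} we get $|f(A)|\le\varepsilon\sum_{r\in R_1}\|\ell_r\|_{\cC_1^*}$. Thus $f(A)=0$.\qed

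\begin{stm}{2.1. Theorem}
Assume $\cJ_j\ne\cC_1$ for all $j$ and let $\rho_1,\rho_2$ be $\varphi$-close. There is a partial isometry $W$ intertwining $\rho_1$ with $\rho_2$, with $W^*W=F(\rho_1)$ and $WW^*=F(\rho_2)$, which has the following property. Whenever $\xi\in\cH_\varphi(\rho_1)$ and $u_m$ are unimodular Borel functions on $K$ such that $\rho_1(u_m)\xi\to0$ weakly, we have
\[
\lim_{m\to\infty}\|\rho_2(u_m^*)\rho_1(u_m)\xi-W\xi\|=0 .
\]
\end{stm}

\pf Put $F_i=F(\rho_i)$ and choose $v$ with $P_v(\rho_i)=F_i$, $i=1,2$. By Proposition~2.1 the limits
\[
W=\slim W_m(v)F_1,\qquad W'=\slim W_m(v)^*F_2
\]
exist. They are intertwiners, so $W=F_2W$ and $W'=F_1W'$, and clearly $W^*W=F_1$. For $\eta\in F_2\cH$ we have $\|W_m(v)W'\eta-\eta\|=\|W'\eta-W_m(v)^*\eta\|\to0$. Hence $WW'=F_2$, and so $WW^*=F_2$.

If the $u_m$ are continuous, the last assertion is Proposition~2.1 with $P=P_u(\rho_1)$. In general, since $W$ intertwines the Borel functional calculi,
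\begin{equation}\label{bor}
\|W_m(u)\xi-W\xi\|=\|(I-W)\rho_1(u_m)\xi\| .
\end{equation}
So it is enough to replace $u_m$ by unitaries $u_m'\in C(K)$ such that $\|\rho_1(u_m-u_m')\xi\|\to0$.\qed

\bigskip
Under the hypotheses of \cite[Theorem 2.1]{H2} we have $P_u(\rho_i)=F(\rho_i)=E_\varphi(\rho_i)$. The weak limit assumed there thus always exists, is a strong limit, and maps $\cH_\varphi(\rho_1)$ unitarily onto $\cH_\varphi(\rho_2)$.

In general $F$ cannot be replaced by $E_\varphi$. Let $\cB_1$ be generated on $L^2(\bbT^2)$ by the coordinate unitaries and the projection onto the constants, so that $\cA=C(\bbT^2)+\cK$. The identity representation is irreducible, while the one which discards the compact summand has commutative range. They differ on $\cB_1$ by finite rank operators, and both are $\cC_2^-$-absolutely continuous (see Lemma~4.1).

\section{Trace-class components}
\label{sec3}

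In this section $\varphi$ is arbitrary. We begin with one representation $\pi$, which we suppress from the notation, writing $\cE=\cE(\pi)$, $F=F(\pi)$ and $N=\pi(\cA)'$. Call $u$ \emph{admissible} if $P_u(\pi)=F$. Fix a free ultrafilter $\omega$ on $\bbN$ and define, for admissible $u$,
\[
\Omega_u(X)=\wlim_{m\to\omega}u_m^*Xu_mF,\qquad X\in\cE .
\]
As in \eqref{int}, $\Omega_u(X)\in NF$. Applying this also to $X^*$ shows that $F$ may equally be written on the left, and that $\Omega_u(X^*)=\Omega_u(X)^*$. The map $\Omega_u$ is an $N$-bimodule map which vanishes on $\cE\cap\cK$. We shall repeatedly use that $z^*Xz-X\in\cE\cap\cK$ for $X\in\cE$ and unitary $z\in\cZ$.

By a \emph{flux} we mean a functional on $\cE$ which is a finite sum
\[
g(X)=\sum_{r\in R_1}\Tr([X,b_r]y_r),\qquad y_r\text{ bounded},
\]
vanishes on $\cE\cap\cK$, and satisfies $g(X)=g(XF)$.

\begin{stm}{3.1. Lemma}
Let $u,v,w$ be admissible, let $f$ be a divergence and let $X'\in\cE$.

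{\rm (a)} The following functionals of $X\in\cE$ are fluxes:
\[
f(\Omega_v(X)-\Omega_w(X)),\qquad f(\Omega_v(X'X)-\Omega_v(X')\Omega_v(X)).
\]

{\rm (b)} Every flux satisfies $g(XX')=g(\Omega_u(X)X'+X\Omega_{u^*}(X'))$.
\end{stm}

\pf (a) Both functionals vanish on $\cE\cap\cK$ and are unchanged when $X$ is replaced by $XF$, so only their form has to be checked. Put $X_m=v_m^*Xv_m$. Applying \eqref{div} to $(X_m-X)F$ we find
\begin{equation}\label{fom}
f(\Omega_v(X))=f(XF)+\sum_r\ell^v_r([X,b_r]),
\end{equation}
where $\ell_r^v\in\cI_r^*$ is given by $\ell_r^v(D)=\lim_\omega\ell_r(v_m^*Dv_mF)-\ell_r(DF)$. Note that $\ell_r^v(D)=\ell_r^v(DF)$. For $r\notin R_1$, Lemma~2.2 shows that $\ell_r^v$ does not depend on $v$. This settles the first functional.

Next, $\Omega_v(X'X)=\Omega_v(X'X_m)$, so by \eqref{fom}
\begin{align*}
f(\Omega_v(X'X))={}&f(X'X_mF)+\sum_r\ell_r^v([X',b_r]X_mF)\\
&+\sum_r\ell^v_r(X'v_m^*[X,b_r]v_mF).
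\end{align*}
For $D\in\cI_r$ the functional $B\mapsto\ell_r^v(DB)$ is normal, by finite rank approximation of $D$. So as $m\to\omega$ the first line on the right tends to $f(\Omega_v(X'\Omega_v(X)))=f(\Omega_v(X')\Omega_v(X))$. In the second line the terms with $r\notin R_1$ tend to $0$ by Lemma~2.2, and the others tend to bounded functionals of $[X,b_r]\in\cC_1$.

(b) Since $g(z^*Xz)=g(X)$, we may replace all the $y_r$ by $zy_rz^*$ for any unitary $z\in\cZ$. Averaging with an invariant mean on the unitary group of $\cZ$, we may assume that the $y_r$ commute with $\pi(\cZ)$. They then commute with $E_c$, so $g(X)=g(XFE_c)=g(E_cXF)$. If $Q_l$ is the sequence in (B), then $[Q_lX,b_r]\to[E_\varphi^0X,b_r]$ in $\cC_1$ for $r\in R_1$, whence $g(E_\varphi^0X)=0$ for all $X\in\cE$. Thus $g(X)=g(FXF)$, and we may also assume $y_r=Fy_rF$. Now $g(XX')=g(u_m^*Xu_mX')$ equals
\[
\sum_r\Tr(Fu_m^*Xu_m[X',b_r]y_r)+\sum_r\Tr([X,b_r]u_mX'u_m^*Fy_r),
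\]
and we let $m\to\omega$.\qed

\bigskip
Combining (a), (b) and Lemma~2.1, we see that if $\Theta$ is a linear combination of differences $\Omega_v-\Omega_w$, then for every admissible $u$
\begin{equation}\label{leib}
\Theta(XX')=\Omega_u(X)\Theta(X')+\Theta(X)\Omega_{u^*}(X'),\qquad X,X'\in\cE .
\end{equation}

\begin{stm}{3.1. Theorem}
Assume $\cB_j\subset\cZ$ whenever $\cJ_j=\cC_1$, and let $\rho_1,\rho_2$ be $\varphi$-close. There is a sequence $w$ of unitaries of $\cZ$ such that
\[
W_+=\slim W_m(w)F(\rho_1),\qquad W_-=\slim W_m(w^*)F(\rho_1)
\]
exist, and each is a unitary equivalence between the diffuse parts of $\rho_1$ and $\rho_2$. For any sequence $u$ of unitaries of $\cZ$, every weak limit point of $W_m(u)P_u(\rho_1)$ has the form
\[
W_+C+W_-(P_u(\rho_1)-C),
\]
where $C$ is central in $\rho_1(\cA)''$ and $0\le C\le P_u(\rho_1)$.
\end{stm}

\pf We use the Kato--Rosenblum theorem in Pearson's form \cite{P}: if $H,H'$ are hermitian, $X$ is bounded and $H'X-XH\in\cC_1$, then $e^{itH'}Xe^{-itH}$ converges strongly on the absolutely continuous subspace of $H$ as $t\to\pm\infty$.

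List the $b_r$, $r\in R_1$, as $h_1,h_2,\ldots\in C(K)$. Let $\mu$ be a scalar spectral measure of $\cZ$ in $\rho_1\oplus\rho_2$, and let $S_k\subset\bbR$ be a Borel null set carrying the singular part of the image of $\mu$ under $h_k$. Put
\[
G_k=h_k^{-1}(\bbR\setminus S_k)\setminus\bigcup_{1\le i<k}G_i,\qquad G_0=K\setminus\bigcup_{k\ge1}G_k,
\]
and $F_{i,k}=F(\rho_i)\rho_i(\chi_{G_k})$. Intertwiners respect these projections. On $F_{i,0}\cH$ all the $\rho_i(h_k)$ are singular, while for $k\ge1$ the operator $\rho_i(h_k)$ is absolutely continuous on $F_{i,k}\cH$.

Choose $v^0$ with $P_{v^0}(\rho_i)=F(\rho_i)$, and let $v^k_m=e^{-imh_k}$ for $k\ge1$. Then $F_{i,k}\le P_{v^k}(\rho_i)$. The operators $W_m(v^k)F_{1,k}$ and $W_m(v^k)^*F_{2,k}$ converge strongly, by Proposition~2.1 if $k=0$ and by the Kato--Rosenblum theorem if $k\ge1$. By \eqref{int} the limits are intertwiners. As in Theorem~2.1, the first limit $W_{+,k}$ maps $F_{1,k}\cH$ unitarily onto $F_{2,k}\cH$. Define $W_{-,k}$ likewise from $(v^k)^*$, and put $W_\pm=\sum_kW_{\pm,k}$. Formula \eqref{bor} holds for any intertwiner. It shows that the Borel functions $\sum_k\chi_{G_k}v_m^k$ have the property required of $w_m$, and that so do unitaries of $C(K)$ within $1/m$ of them in $L^2(\mu)$.

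For the last assertion we pass to a subsequence along which the weak limit exists, keeping the original projections $P_u(\rho_i)$, and treat each $k$ separately. For $k=0$ the limit is $W_{+,0}=W_{-,0}$ on $P_u(\rho_1)F_{1,0}\cH$, by Proposition~2.1. For $k\ge1$ let $\pi$ be the restriction of $\rho_1\oplus\rho_2$ to the range of $P_u(\rho_1)F_{1,k}\oplus P_u(\rho_2)F_{2,k}$. Then $F(\pi)=I$, and $u$, $v^k$, $(v^k)^*$ are admissible. Denote the corresponding maps by $\Omega$, $\Omega_+$, $\Omega_-$. By Pearson's theorem $\Omega_\pm$ are given by strong limits, so they are multiplicative. Formula \eqref{leib}, for the sequence $v^k$ and $\Theta=\Omega-\Omega_-$, gives
\[
\Omega(XX')=\Omega_+(X)\Omega(X')\qquad\text{if }\Omega_-(X')=0 .
\]
For finitely many $X_i\in\ker\Omega_-$ and vectors $\xi_i$ put $\eta=\sum\Omega_+(X_i)\xi_i$ and $\zeta=\sum\Omega(X_i)\xi_i$. Then
\[
\|\zeta\|^2\le\lim_\omega\Big\|\sum_iu_m^*X_iu_m\xi_i\Big\|^2=\sum_{i,l}\langle\Omega(X_l^*X_i)\xi_i,\xi_l\rangle=\langle\zeta,\eta\rangle .
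\]
So $\eta\mapsto\zeta$ defines a contraction $C$ on the closure $\mathcal L$ of the space of these $\eta$, which we extend by $0$ on $\mathcal L^\perp$. Both $C$ and the projection onto $\mathcal L$ commute with $N$ and with $\pi(\cA)$. Hence they are central and commute with each other, and the inequality gives $0\le C\le I$. Applying the definition of $C$ to $X-\Omega_-(X)$ yields
\[
\Omega(X)=\Omega_+(X)C+\Omega_-(X)(I-C),\qquad X\in\cE .
\]
Take for $X$ the compression of the matrix unit $e_{21}$, which maps the first copy of $\cH$ identically onto the second. The projection on the left of this compression does not affect the limits, since they are intertwiners. Summing over $k$ completes the proof.\qed

\bigskip
Centrality cannot be omitted from Theorem~3.1. The reason is that the Hilbert transform essentially anticommutes with reflections.

\begin{stm}{3.1. Proposition}
Assume $\cJ_j=\cC_1$ for at least one $j$. There are $\cA$, $\cB_1=\dots=\cB_n$, representations $\rho_1,\rho_2$ and a unitary $u\in\cZ$ such that $\rho_1(b)-\rho_2(b)\in\cC_1$ for all $b\in\cB_1$,
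\[
E_\varphi(\rho_i)=I,\qquad \wlim_{m\to\infty}\rho_i(u^m)=0\qquad(i=1,2),
\]
and there is no non-zero intertwiner between $\rho_1$ and $\rho_2$.
\end{stm}

\pf Consider the continuous maps $z:[0,1]\to[0,1]$ fixing $0$ and $1$. Define $\Gamma z$ by
\[
(\Gamma z)\Big(\frac{i+t}6\Big)=\frac{a_i+z(\sigma_i(t))}2,\qquad 0\le i\le5,\quad 0\le t\le1,
\]
where $(a_0,\dots,a_5)=(0,0,0,1,1,1)$, $\sigma_i(t)=1-t$ for $i=1,4$, and $\sigma_i(t)=t$ otherwise. The six pieces match, and $\Gamma$ halves uniform distances. Let $z$ be its fixed point. All iterates of the identity map preserve Lebesgue measure, hence so does $z$.

The equation $z=\Gamma z$ shows that on each of $[0,1/3]$ and $[2/3,1]$ the function $z$ is symmetric about the midpoint. On an interval $J=[l6^{-k},(l+1)6^{-k}]$ it equals a constant plus $2^{-k}z\circ\lambda$, where $\lambda$ is one of the two affine bijections $J\to[0,1]$. Let $\mathcal D$ be the set of left thirds of all these intervals $J$. On each $\Delta\in\mathcal D$ the function $z$ is therefore symmetric about the midpoint.

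We work on $\cH=L^2(\bbR/\bbZ)$ and write $M_g$ for multiplication by $g$. For $\Delta\in\mathcal D$ let $\theta_\Delta$ be the reflection of the circle about the midpoint of $\Delta$, and let $R_\Delta\xi=\xi\circ\theta_\Delta$. Choose a smooth $\theta_\Delta$-invariant function $g_\Delta$ which is positive in the interior of $\Delta$ and zero elsewhere. Then $c_\Delta=M_{g_\Delta}R_\Delta$ is hermitian. Let $V$ be multiplication by $e^{2\pi ix}$, let $\cB_1$ be the $*$-algebra on $\cH\oplus\cH$ generated by
\[
V\oplus V\quad\text{and}\quad c_\Delta\oplus(-c_\Delta),\quad\Delta\in\mathcal D,
\]
and let $\cA$ be its closure. Denote the two coordinate representations by $\pi_1,\pi_2$. Let $S$ be the symmetry which multiplies $e^{2\pi ikx}$ by $1$ for $k\ge0$ and by $-1$ for $k<0$. We put $\rho_1=\pi_1$ and $\rho_2=S\pi_2(\cdot)S$.

Since $|[S,V^k]|_1=2|k|$, we have $[S,M_g]\in\cC_1$ for smooth $g$. Also $SR_\Delta+R_\Delta S$ has rank one. Hence $SVS-V$ and $S(-c_\Delta)S-c_\Delta$ are in $\cC_1$, and $\rho_1-\rho_2$ maps $\cB_1$ into $\cC_1$. Both representations are $\varphi$-absolutely continuous, because the bilateral shift $V$ is $\cC_1$-absolutely continuous (Lemma~4.1 with $n=1$).

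The function $e^{2\pi iz}$ is continuous on the circle and so defines a unitary $u\in C^*(V\oplus V)$. By the symmetry of $z$ it commutes with every $c_\Delta$, so $u\in\cZ$. Since $z$ preserves Lebesgue measure, $\rho_i(u)$ has absolutely continuous spectral measure, and $\rho_i(u^m)\to0$ weakly.

An intertwiner of $\pi_1$ with $\pi_2$ commutes with $V$, so it is some $M_h$, $h\in L^\infty$. The relation $M_hc_\Delta=-c_\Delta M_h$ says that $h=-h\circ\theta_\Delta$ on $\Delta$, so $\int_\Delta h=0$ for every $\Delta\in\mathcal D$. Almost every point has infinitely many digits $0$ in base $6$, and so lies in arbitrarily short intervals of $\mathcal D$. By Lebesgue's differentiation theorem $h=0$.\qed

\bigskip
The following remains true with no restriction on $\varphi$ or on $\cA$.

\begin{stm}{3.2. Theorem}
Let $\rho_1,\rho_2$ be $\varphi$-close.

{\rm (a)} There is an intertwiner $W_0$ such that, for every sequence $u$ of unitaries of $\cZ$,
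\[
\wlim_{m\to\infty}\tfrac12\big(W_m(u)+W_m(u^*)\big)P_u(\rho_1)=W_0P_u(\rho_1).
\]

{\rm (b)} Let $\rho_3$ also be $\varphi$-close to them. If the diffuse part of $\rho_2$ is disjoint from those of $\rho_1$ and $\rho_3$, then the diffuse parts of $\rho_1$ and $\rho_3$ are unitarily equivalent.
\end{stm}

\pf (a) For any $\pi$ and admissible $u$ put $\Sigma_u=(\Omega_u+\Omega_{u^*})/2$. If $\Theta=\Sigma_v-\Sigma_w$, averaging \eqref{leib} over $u$ and $u^*$ gives
\[
\Theta(X^*X)=\Sigma_u(X^*)\Theta(X)+\Theta(X^*)\Sigma_u(X).
\]
Subtracting the case $u=w$ from the case $u=v$ we get $\Theta(X)^*\Theta(X)=0$. So $\Sigma_u$ does not depend on $u$. Since subsequences of admissible sequences are admissible, $\Sigma_u$ is given by an ordinary weak limit.

Choose $v$ with $P_v(\rho_i)=F(\rho_i)$, and let $W_0$ be the weak limit along $\omega$ of $\frac12(W_m(v)+W_m(v^*))F(\rho_1)$. Given $u$, apply the above to the restriction of $\rho_1\oplus\rho_2$ to the range of $P_u$, with $X$ the compression of $e_{21}$. As before, the projection on the left may be dropped.

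(b) Take $\pi=\rho_1\oplus\rho_2\oplus\rho_3$ and an admissible $u$. The matrix units $e_{ij}$ belong to $\cE$. Disjointness gives $\Omega_u(e_{32})=\Omega_{u^*}(e_{21})=0$. By Lemma~3.1(b) every flux vanishes on $e_{31}=e_{32}e_{21}$. Lemmas~3.1(a) and~2.1 now give $\Omega_u(e_{13})\Omega_u(e_{31})=e_{11}F$. Exchanging the indices $1$ and $3$ gives $\Omega_u(e_{31})\Omega_u(e_{13})=e_{33}F$. So $\Omega_u(e_{31})$ is the required equivalence.\qed

\section{Invariance of absolutely continuous parts of commuting $n$-tuples}
\label{sec4}

Let $\tau=(T_1,\dots,T_n)$ be self-adjoint operators, possibly unbounded, with commuting spectral measures. Their Cayley transforms $U_j=I-2i(T_j+i)^{-1}$ define a representation of $C(\bbT^n)$. Taking for $\cB_j$ the trigonometric polynomials in the $j$-th variable, we obtain a subspace $\cH_\varphi(\tau)$. For bounded $\tau$ it is the usual one, defined by polynomials in the $T_j$, because
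\[
[A,U_j]=2i(T_j+i)^{-1}[A,T_j](T_j+i)^{-1}
\]
shows that the almost central sequences are the same. Two tuples are $\varphi$-close when
\[
(T_j+i)^{-1}-(T_j'+i)^{-1}\in\cJ_j,\qquad 1\le j\le n .
\]
This holds if $T_j-T_j'\in\cJ_j$, and for bounded tuples it is equivalent to that condition.

\begin{stm}{4.1. Theorem}
Let $\varphi$ be arbitrary and let $\tau,\tau'$ be $\varphi$-close. Then $\tau\mid\cH_\varphi(\tau)$ and $\tau'\mid\cH_\varphi(\tau')$ are unitarily equivalent. If no $\cJ_j$ is $\cC_1$, the equivalence $W$ can be chosen so that $u_m(\tau')^*u_m(\tau)\xi\to W\xi$ whenever $\xi\in\cH_\varphi(\tau)$ and $u_m$ are unimodular Borel functions on $\bbR^n$ with $u_m(\tau)\xi\to0$ weakly.
\end{stm}

\pf Here $\cA=\cZ$. The projection onto a joint eigenvector is a constant almost central sequence, so $F=E_\varphi$ by (A). Apply Theorems~3.1 and~2.1.\qed

\begin{stm}{4.1. Corollary}
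Let $\tau,\tau'$ be bounded, and let their joint spectra and essential spectra all coincide. There is a unitary $U$ with $UT_jU^*-T_j'\in\cJ_j$ for all $j$ if and only if the $\varphi$-absolutely continuous parts of $\tau$ and $\tau'$ are unitarily equivalent.
\end{stm}

\pf Necessity is Theorem~4.1. For sufficiency we use the absorption theorem \cite[Theorem 5.1]{H1}: if $k_\varphi(\tau'')=0$ and $\sigma(\tau'')\subset\sigma(\tau)=\sigma_e(\tau)$, then $\tau\oplus\tau''$ is unitarily equivalent to $\tau$ modulo $(\cJ_1,\dots,\cJ_n)$. With $\tau_s,\tau_s'$ denoting the $\varphi$-singular parts, this gives $\tau\sim\tau\oplus\tau_s'\cong\tau'\oplus\tau_s\sim\tau'$.\qed

\bigskip
It remains to decide when $\cH_\varphi(\tau)$ contains the subspace $\cH_{ac}(\tau)$ of vectors which are absolutely continuous for $n$-dimensional Lebesgue measure. A \emph{fundamental function} will be a non-decreasing concave function $\psi$ on $\{0,1,2,\dots\}$ with $\psi(0)=0<\psi(1)$. The Lorentz ideal $\Lambda_\psi$ consists of the compact $X$ whose singular values satisfy
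\[
|X|_\psi=\sum_{k\ge1}(\psi(k)-\psi(k-1))s_k(X)<\infty .
\]
Thus $\psi(k)=k^{1/p}$ gives $\cC_p^-$, and a bounded $\psi$ gives $\cK$.

\begin{stm}{4.1. Lemma}
Let $\psi_1,\dots,\psi_n$ be fundamental functions with $\prod_j\psi_j(k)\ge k$ for all $k$. Let $U_1,\dots,U_n$ be the coordinate shifts of $\ell^2(\bbZ^n)$ and $(e_x)$ its standard basis. For every compact $A$ and every $x\in\bbZ^n$,
\[
|\langle Ae_x,e_x\rangle|\le8\sum_j|[A,U_j]|_{\psi_j}.
\]
Consequently, if $\cJ_j\subset\Lambda_{\psi_j}$ for all $j$, then $(U_1,\dots,U_n)$ is $\varphi$-absolutely continuous.
\end{stm}

\pf By translation we may take $x=(1,\dots,1)$. The function $a(y)=\langle Ae_y,e_y\rangle$ vanishes at infinity, and its forward difference $\partial_ja$ in the $j$-th variable is the diagonal of $U_j^*[A,U_j]$.

We define side lengths $L_j(m)$ with $\prod_jL_j(m)=2^m$, starting from $L_j(0)=1$. By the hypothesis there is an index $j=j(m)$ with
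\begin{equation}\label{greedy}
L_j(m)\le\psi_j(2^m).
\end{equation}
To pass from $m$ to $m+1$ we double this side and keep the others. The boxes
\[
Q_m=\bbZ^n\cap\prod_j[L_j(m),2L_j(m))
\]
are pairwise disjoint, $Q_m$ has $2^m$ points, and $Q_0=\{x\}$. Let $a_m$ be the mean of $a$ over $Q_m$, so that $a_m\to0$.

For $j=j(m)$ the set $Q_m\cup Q_{m+1}$ consists of $2^m/L_j(m)$ segments parallel to the $j$-th axis. On each of them, the means of $a$ over the parts in $Q_m$ and in $Q_{m+1}$ differ by at most the sum of $|\partial_ja|$ over the segment. Averaging over the segments and summing over $m$, we get
\begin{equation}\label{tel}
|a(x)|\le\sum_m|a_m-a_{m+1}|\le\sum_j\sum_yw_j(y)|\partial_ja(y)|,
\end{equation}
where
\[
w_j=\sum_{m:\,j(m)=j}2^{-m}L_j(m)\chi_{Q_m\cup Q_{m+1}} .
\]

We claim that the sum of $w_j$ over any $k$ points is at most $8\psi_j(k)$. A term with $2^m\le k$ has total mass $3L_j(m)$. These $L_j(m)$ are distinct powers of $2$, each at most $\psi_j(k)$ by \eqref{greedy}, so such terms contribute at most $6\psi_j(k)$. A term with $2^m>k$ is bounded by $2^{-m}\psi_j(2^m)\le\psi_j(k)/k$, by concavity. At each point at most two terms are non-zero, so these contribute at most $2\psi_j(k)$. This proves the claim.

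The sum of $|\partial_ja|$ over any $k$ points is at most the sum of the first $k$ singular values of $[A,U_j]$. Passing to decreasing rearrangements and summing by parts twice, we bound the $j$-th sum in \eqref{tel} by $8|[A,U_j]|_{\psi_j}$.

Finally, the inclusions $\cJ_j\subset\Lambda_{\psi_j}$ are continuous by the closed graph theorem. If $(A_m)$ is almost central, so is $(A_m^*A_m)$, and the inequality gives $A_me_x\to0$ for all $x$.\qed

\begin{stm}{4.2. Theorem}
For any $\varphi$ the following are equivalent.
\begin{itemize}
\item[(i)] There are fundamental functions $\psi_j$ such that $\cJ_j\subset\Lambda_{\psi_j}$ for all $j$ and $\psi_1(k)\cdots\psi_n(k)\ge k$ for all $k$.
\item[(ii)] $\cH_{ac}(\tau)\subset\cH_\varphi(\tau)$ for every commuting self-adjoint $n$-tuple $\tau$.
\item[(iii)] Any two $\varphi$-close commuting self-adjoint $n$-tuples have unitarily equivalent Lebesgue absolutely continuous parts.
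\item[(iv)] Statement {\rm (iii)} holds for bounded $n$-tuples.
\item[(v)] Some bounded commuting hermitian $n$-tuple is not diagonalizable modulo $(\cJ_1,\dots,\cJ_n)$.
\end{itemize}
\end{stm}

\pf (i)$\Rightarrow$(ii). The Cayley transform preserves Lebesgue null sets. So the cyclic representation of $C(\bbT^n)$ generated by a vector of $\cH_{ac}(\tau)$ is contained in the one on $L^2(\bbT^n)$, which is $\varphi$-absolutely continuous by Lemma~4.1.

(ii)$\Rightarrow$(iii) follows from Theorem~4.1, and (iii)$\Rightarrow$(iv) is trivial. For (iv)$\Rightarrow$(v) take the coordinate functions on $L^2([0,1]^n)$.

(v)$\Rightarrow$(i). By \cite{H1}, a commuting hermitian $n$-tuple with $k_\varphi=0$ is diagonalizable modulo $(\cJ_1,\dots,\cJ_n)$. Hence there are a bounded $\tau$ and a unit vector $\xi\in\cH_\varphi(\tau)$. We may assume $\sigma(\tau)\subset[0,1)^n$. Apply Lemma~2.1 with the generators $T_1,\dots,T_n$. It gives $\ell_j\in\cJ_j^*$, represented on finite rank operators by $Y_j$, such that
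\begin{equation}\label{half}
\Big|\sum_j\Tr([A,T_j]Y_j)\Big|\ge\frac12
\end{equation}
for every finite rank projection $A$ with $A\xi=\xi$.

If $\cJ_j=\cC_1$, put $\psi_j(k)=(1+\|Y_j\|)k$. Otherwise $Y_j$ is compact, and we put $\psi_j(k)=1+s_1(Y_j)+\dots+s_k(Y_j)$ for $k\ge1$. In this case, evaluating $\ell_j$ on finite rank operators built from the singular vectors of $Y_j$ gives $\sum_is_i(X)s_i(Y_j)\le\|\ell_j\|\,|X|_{\cJ_j}$. So in both cases $\cJ_j\subset\Lambda_{\psi_j}$. Moreover
\[
|\Tr(XY_j)|\le\|X\|\psi_j(k)\quad\text{if }\operatorname{rank}X\le k .
\]

Fix $k\ge1$ and let $L_j=\lceil4n\psi_j(k)\rceil\le5n\psi_j(k)$. Divide $[0,1)^n$ into $L_1\cdots L_n$ boxes $B$ with sides $1/L_j$, and let $A$ be the projection onto the span of the vectors $\chi_B(\tau)\xi$. Then $A\xi=\xi$, and $A$ commutes with every $\chi_B(\tau)$. Hence
\[
\|[A,T_j]\|\le1/L_j,\qquad\operatorname{rank}[A,T_j]\le2L_1\cdots L_n .
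\]
If we had $2L_1\cdots L_n\le k$, the left side of \eqref{half} would be at most $\sum_j\psi_j(k)/L_j\le1/4$. Therefore $k<2(5n)^n\prod_j\psi_j(k)$. Multiplying $\psi_1$ by $2(5n)^n$ gives (i).\qed

\begin{stm}{4.2. Corollary}
Assume {\rm (i)} holds and no $\cJ_j$ is $\cC_1$. If $\tau,\tau'$ are $\varphi$-close, then
\[
\slim_{t\in\bbR^n,\ |t|\to\infty}\exp\Big(-i\sum_jt_jT_j'\Big)\exp\Big(i\sum_jt_jT_j\Big)
\]
exists on $\cH_{ac}(\tau)$ and maps it unitarily onto $\cH_{ac}(\tau')$.
\end{stm}

\pf Combine (ii), Theorem~4.1 and the Riemann--Lebesgue lemma.\qed

\bigskip
We close with three instances of the criterion.

If all the $\cJ_j$ are equal, the inequality $\sum_j\psi_j(k)\ge nk^{1/n}$ shows that (i) means $\cJ_1\subset\cC_n^-$. This is the condition of \cite{BV}.

If $\prod_j\psi_j(k)$ is comparable to $k$, no component of $(\Lambda_{\psi_1},\dots,\Lambda_{\psi_n})$ can be enlarged without losing invariance. Indeed, $\Lambda_{\psi_j}\subset\Lambda_{\psi_j'}$ forces $\psi_j'\le C\psi_j$, and then $\prod_j\psi'_j(k)\ge k$ forces $\psi_j'\ge c\psi_j$, so that the ideals coincide. In particular the $n$-tuples $(\cC^-_{p_1},\dots,\cC^-_{p_n})$ of \cite{H2} are maximal.

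There are also maximal tuples outside the scale of powers. For example, commuting pairs have unitarily equivalent Lebesgue absolutely continuous parts, and a unique strong wave operator, as soon as
\[
\sum_k\frac{s_k(T_1-T_1')}{\log(k+1)}<\infty\qquad\text{and}\qquad\sum_k\frac{s_k(T_2-T_2')}{k}<\infty .
\]
Here the first difference need not be of trace class, and the second is an arbitrary element of the Macaev ideal.

\end{document}
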